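# A short proof of the quantization–dequantization correspondence for (co)Poisson Hopf monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rivezzi and Schnitzer proved that quantization of filtered (co)Poisson Hopf monoids is an equivalence of categories, that it has an explicit inverse, and that it lifts to categories of modules. We give a short proof of all three statements. Its only non-elementary input is a Drinfeld associator. It does not use the Grothendieck–Teichmüller semigroup, needs no kernels or cokernels, and gives isomorphisms of categories.

## 1. Known results and what is new

Etingof and Kazhdan [EK] quantized Lie bialgebras, and dequantized them using the Grothendieck–Teichmüller (GT) semigroup. Enriquez and Etingof [EE] proved invertibility by applying Hensel's lemma to props. Appel and Toledano Laredo [ATL] used props to prove the corresponding equivalence for modules. Ševera [Š] found a much simpler quantization. Pulmann and Ševera [PŠ] quantized Poisson Hopf monoids in any $\mathbb Q$-linear symmetric monoidal category.

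The full correspondence for (co)Poisson Hopf monoids is the main result (A)–(C) of Rivezzi and Schnitzer [RS], and theirs is the only proof of it that I know. It uses one-parameter subsemigroups of the GT semigroup, an equivalence between quasi-symmetric and Cartier categories, and parallel reconstruction theories on the Hopf and Poisson sides. It assumes that the ambient category has (co)kernels preserved by $\otimes$. One step, that the functor on modules is braided, is a long diagram chase due to Bordemann which is not printed there.

Our proof combines Ševera's construction with the Enriquez–Etingof argument. We reprove what we need of both. The new points are these.

1. Coinvariants are needed only for free modules, where a formula gives them. So the construction runs in the universal category, and one associated-graded argument inverts it for Hopf monoids and for modules.
2. A single identity (Lemma 3) gives associativity and the Yetter–Drinfeld structure, replacing the diagram chase.
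3. The explicit dequantization is deduced from invertibility. We never have to verify that it satisfies any axiom, which is what the GT semigroup was needed for.

We obtain the functors of [RS] under weaker hypotheses, and show that they are strictly inverse.

## 2. Statement

Let $\mathbb K$ be a field of characteristic zero and $\mathcal C$ a $\mathbb K$-linear symmetric monoidal category, with unit $I$ and symmetry $\tau$. We assume that $\mathcal C$ is *complete filtered*: each Hom space has a complete separated decreasing filtration indexed by $n\ge0$, and degrees add under $\circ$ and $\otimes$. We write $O(n)$ for a morphism in the $n$-th step. An isomorphism plus $O(1)$ is an isomorphism, by the geometric series.

We may assume that $\mathcal C$ is strict. Formulas with elements, such as $\Delta h=h_1\otimes h_2$, abbreviate string diagrams. We often write $XY$ for $X\otimes Y$.

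### Classical objects

A *coPoisson Hopf monoid* is a cocommutative Hopf monoid $(C,\mu,\eta,\Delta,\varepsilon,S)$ with a morphism $\delta:C\to CC$ such that

- (P1) $\tau\delta=-\delta$, $\ \delta\eta=0$, $\ (\varepsilon\otimes1)\delta=0$;
- (P2) $\delta(hk)=\delta(h)\Delta(k)+\Delta(h)\delta(k)$;
- (P3) $(\Delta\otimes1)\delta=(1\otimes\delta)\Delta+\tau_{23}(\delta\otimes1)\Delta$;
- (P4) $(1\otimes\delta)\delta=(1-\tau_{23})(\delta\otimes1)\delta$.

It is *quantizable* if $\delta=O(1)$.

A *Drinfeld–Yetter module* is a left $C$-module $X$, with action $\lambda_X$, together with $r:X\to XC$, $x\mapsto x^0\otimes x^1$, such that

- (D1) $(1\otimes\Delta)r(x)=x^0\otimes(x^1\otimes1+1\otimes x^1)$;
- (D2) $r(h_2x)(1\otimes h_1)=\Delta(h)r(x)+\delta(h)(x\otimes1)$;
- (D3) $(1\otimes\delta)r=(1-\tau_{23})(r\otimes1)r$.

Those with $r=O(1)$ form the category $\mathrm{DY}(C)$.

### Quantum objects

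A Hopf monoid $H$ is *dequantizable* if $\Delta-\tau\Delta=O(1)$. Then $S^2=1+O(1)$, so $S$ is invertible.

A *Yetter–Drinfeld module* is a left $H$-module with a right coaction $\rho(x)=x_0\otimes x_1$ such that
$$\rho(h_2x)(1\otimes h_1)=\Delta(h)\rho(x).\tag{YD}$$
Those with $\rho=1\otimes\eta+O(1)$ form the category $\mathrm{YD}(H)$. It has the usual braided monoidal structure: the action on $XY$ is diagonal, and
$$\rho(x\otimes y)=x_0\otimes y_0\otimes y_1x_1,\qquad \sigma_{X,Y}^{-1}(y\otimes x)=x_0\otimes x_1y .$$

### Associators

A *Cartier category* is a linear symmetric monoidal category with natural endomorphisms $t_{X,Y}$ of $XY$ such that $t_{Y,X}=\tau t_{X,Y}\tau$ and $t_{XY,Z}=t_{13}+t_{23}$. We use the following theorem.

**Theorem (Drinfeld [Dr], Cartier [Ca]).** *There is a series $\Phi\in\mathbb K\langle\!\langle A,B\rangle\!\rangle$, equal to $1$ modulo terms of degree $\ge2$, with the following property. For every complete filtered Cartier category $\mathcal B$ with $t=O(1)$, the constraints*
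$$a=\Phi(t_{12},t_{23}),\qquad \sigma=\tau e^{t/2}$$
*define a braided monoidal category $\mathcal B_\Phi$.*

Any Drinfeld associator has this property; fix one. The substitution $\theta:A\mapsto A,\ B\mapsto\Phi^{-1}B\Phi$ is the identity on the associated graded algebra. So $\Psi=\sum_{n\ge0}(1-\theta)^n(\Phi^{-1})$ is the unique series with
$$\Phi(A,B)\,\Psi(A,\Phi^{-1}B\Phi)=1.\tag{1}$$

In a complete filtered braided category with $\sigma^2=1+O(1)$, put
$$t=\log\sigma^2,\qquad\sigma_0=\sigma e^{-t/2},\qquad a_0=a\,\Psi\big(t\otimes1,\ a^{-1}(1\otimes t)a\big).\tag{2}$$
Let $\mathrm{YD}(H)_0$ be $\mathrm{YD}(H)$ equipped with $(a_0,\sigma_0,t)$. That this is a Cartier category will be a conclusion of the proof.

### The formulas

Let $M$ be the left regular module, with $r(h)=\delta(h_1)(1\otimes Sh_2)$ in $\mathrm{DY}(C)$, and with $\rho(h)=h_2\otimes h_3S^{-1}h_1$ in $\mathrm{YD}(H)$. In either case put
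$$p_X:MX\to X,\qquad h\otimes x\mapsto S(h)x .$$
For a morphism $f:M(XY)\to(MX)(MY)$ put
$$\bar f=(p_X\otimes p_Y)\,f\,(\eta\otimes1\otimes1)\in\operatorname{End}_{\mathcal C}(XY).$$
With associativity constraints inserted where needed, define
$$\begin{aligned}
J_{X,Y}&=\overline{(1\otimes\sigma_{M,X}\otimes1)(\Delta\otimes1\otimes1)},\\
K_{X,Y}&=\overline{(1\otimes\sigma_{M,X}t_{M,X}\otimes1)(\Delta\otimes1\otimes1)},\\
G_Y&=\overline{1\otimes\Delta\otimes1}\qquad(\text{here }X=M).
\end{aligned}$$
The new action, product and coproduct are
$$\lambda_Y^{\rm new}=(\varepsilon\otimes1)G_Y^{-1},\qquad\mu^{\rm new}=\lambda_M^{\rm new},\qquad\Delta^{\rm new}=J_{M,M}\Delta.\tag{3}$$
The unit and counit are unchanged, and the antipode is determined by the other operations.

**Main Theorem.**

**(A)** *There are mutually inverse functors $Q$ and $D$ between quantizable coPoisson Hopf monoids and dequantizable Hopf monoids in $\mathcal C$. Both are the identity on underlying objects and morphisms. The product of $Q(C)$ is $\mu+O(2)$, and its coproduct is $\Delta+\frac12\delta+O(2)$.*

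**(B)** *$Q(C)$ is given by (3), computed in $\mathrm{DY}(C)_\Phi$. $D(H)$ is given by (3) and $\delta=K_{M,M}\Delta$, computed in $\mathrm{YD}(H)_0$.*

**(C)** *For $H=Q(C)$ there is an isomorphism of braided monoidal categories $(\Gamma,J):\mathrm{DY}(C)_\Phi\to\mathrm{YD}(H)$, which is the identity on underlying objects and morphisms. It is also an isomorphism of Cartier categories $\mathrm{DY}(C)\to\mathrm{YD}(H)_0$. The functors $\Gamma$ and $\Gamma^{-1}$ are given by (3) together with, respectively,*
$$\rho(x)=J_{X,M}\sigma_{X,M}^{-1}J_{M,X}^{-1}(1\otimes x)\ \text{ in }\mathrm{DY}(C)_\Phi,\qquad r(x)=K_{X,M}J_{X,M}^{-1}(x\otimes1)\ \text{ in }\mathrm{YD}(H)_0 .$$

Apply the theorem to $\mathcal C^{\rm op}$ with the reversed tensor product. This gives the dual statement for Poisson Hopf monoids with $\{\,,\}=O(1)$, Hopf monoids with $\mu-\mu\tau=O(1)$, and their modules. So it suffices to treat the coPoisson case.

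## 3. The classical category

Fix a quantizable $C$. Given $r:X\to XC$ and a module $Y$, put $r_{X,Y}(x\otimes y)=x^0\otimes x^1y$. We write $r_{ij}$ for this operator on factors $i,j$ of a tensor product. Taking $Y=C$ and $y=1$ recovers $r$. Hence (D1) and (D2) are equivalent to
$$r_{X,YZ}=r_{12}+r_{13},\qquad[r_{X,Y},\Delta(h)]=\delta(h)\tag{4}$$
for all modules $Y,Z$. Applying $\varepsilon\otimes\varepsilon$, and then $\mu(S\otimes1)$, to the last two factors of (D1) gives
$$(1\otimes\varepsilon)r=0,\qquad(1\otimes S)r=-r.\tag{5}$$

Suppose $X$ and $Y$ satisfy (4), and $Z$ is any module. On $XYZ$ consider
$$\mathrm{CYB}_{123}=[r_{12},r_{13}]+[r_{12}+r_{13},r_{23}].$$
By (4), the second commutator sends $x\otimes y\otimes z$ to $-x^0\otimes\delta(x^1)(y\otimes z)$. Therefore
$$\mathrm{CYB}_{123}(x\otimes y\otimes z)=E(x)(1\otimes y\otimes z),\qquad E=(1-\tau_{23})(r\otimes1)r-(1\otimes\delta)r.\tag{6}$$
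Axiom (D3) says that $E=0$.

**Lemma 1.** *$\mathrm{DY}(C)$ is a complete filtered Cartier category, with the diagonal action, $r_{XY,Z}=r_{13}+r_{23}$, and $t=-r_{12}-r_{21}=O(1)$.*

*Proof.* For $XY$, axiom (D1) is clear, and (D2) follows from (4) and (P3). Axiom (D3) holds because the cross terms in $(r\otimes1)r$ are symmetric in the two copies of $C$.

The map $t$ is $C$-linear by (4) and (P1). It commutes with the coaction because
$$[r_{12}+r_{21},\,r_{13}+r_{23}]=\mathrm{CYB}_{123}+\mathrm{CYB}_{213}=0.$$
It is natural and symmetric, and $t_{XY,Z}=t_{13}+t_{23}$ by (4). The Hom spaces are closed subspaces of those of $\mathcal C$, so they are complete. ∎

**Lemma 2.** *$(M,\Delta,\varepsilon)$ is a cocommutative comonoid in $\mathrm{DY}(C)$. Moreover $r\eta=0$, $r_{M,M}\Delta=\delta$ and $t\Delta=0$.*

*Proof.* The three identities, and $(\varepsilon\otimes1)r=0$, follow from the definition of $r$ and (P1).

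Put $\Delta_3=(\Delta\otimes1)\Delta$. By (P1) and (P3),
$$r_{ij}\Delta_3=-r_{ji}\Delta_3,\qquad(\Delta\otimes1)\delta=(r_{13}+r_{23})\Delta_3,\qquad(1\otimes\Delta)\delta=(r_{12}+r_{13})\Delta_3.\tag{7}$$
Since $C$ has an antipode, a morphism $f:C\to V\otimes C^{\otimes n}$ is determined by
$$k\mapsto f(k_1)(1\otimes k_2\otimes\dots\otimes k_{n+1}).$$
We test each required identity in this way. Axiom (D1) becomes the last identity of (7). Axiom (D2) becomes (P2). Compatibility of $\Delta$ with the coactions becomes the middle identity of (7).

By (6), axiom (D3) becomes $\mathrm{CYB}_{123}\Delta_3=0$. This holds because, by (7), axiom (P4) reads
$$r_{23}(r_{12}+r_{13})\Delta_3=r_{12}(r_{13}+r_{23})\Delta_3-r_{13}(r_{12}-r_{23})\Delta_3.\qquad∎$$

We now evaluate $J,K,G$ for the undeformed constraints of $\mathrm{DY}(C)$. Since $t_{M,X}(1\otimes x)=-x^1\otimes x^0$, equation (5) gives
$$J^{\rm cl}_{X,Y}=1,\qquad K^{\rm cl}_{X,Y}=r_{X,Y},\qquad G^{\rm cl}_Y(h\otimes y)=h_1\otimes S(h_2)y.\tag{8}$$
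The inverse of $G^{\rm cl}_Y$ is $h\otimes y\mapsto h_1\otimes h_2y$. So in this case (3) returns the original operations.

## 4. Quantization

This section carries out Ševera's construction [Š], including the functor on modules that he describes in a remark. We work in $\mathrm{DY}(C)_\Phi$ and suppress associativity constraints, as coherence allows. Since $t\Delta=0$, all $t_{ij}$ kill $\Delta_3$. So $M$ is still a cocommutative comonoid. Primes denote the operations (3).

### Coinvariants

Call a morphism $f$ of $\mathcal C$ out of a module *invariant* if $f(hz)=\varepsilon(h)f(z)$. For any Hopf monoid, $p_X$ is invariant and has the section $\eta\otimes1$. It is the universal invariant map out of $MX$, since for invariant $f$,
$$f(h\otimes x)=f(h_1\otimes h_2S(h_3)x)=f(1\otimes S(h)x).$$

Consider the full monoidal subcategory consisting of $I$ and the objects isomorphic to some $MX$. It contains every tensor product with a factor $M$. Each of its objects $Z$ has a split universal invariant map $q_Z:Z\to FZ$. This defines a filtered functor $F$ to $\mathcal C$, with $FI=I$. We identify $F(MX)=X$ by $p_X$. Then $F(1\otimes f)=f$, $FM=I$ and $F(\Delta)=\eta$.

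The invariant map $q_Z\otimes q_{Z'}$ induces $\varphi:F(ZZ')\to FZ\otimes FZ'$. By (5), $(q\otimes q)t=0$. Hence
$$(q\otimes q\otimes q)\,a=q\otimes q\otimes q,\qquad(q\otimes q)\,\sigma=\tau\,(q\otimes q).$$
Thus $(F,\varphi)$ is a braided comonoidal functor.

We have $\bar f=\varphi F(f)$. So $J$ is the comonoidal structure of the composite $U=F(M\otimes-)$, which is the forgetful functor. Since $\Phi$ has no linear term, (8) gives
$$J_{X,Y}=1+\tfrac12r_{X,Y}+O(2),\qquad\lambda'=\lambda+O(2),\qquad\Delta'=\Delta+\tfrac12\delta+O(2).\tag{9}$$
In particular $J$ is invertible.

Next define
$$\gamma_{W,Y}=\varphi F(1\otimes\Delta\otimes1):F(WMY)\to F(WM)\otimes F(MY).$$
For the undeformed constraints this is $[w\otimes1\otimes y]\mapsto[w\otimes1]\otimes[1\otimes y]$, that is, the identity of $WY$. So $\gamma_{W,Y}$ is invertible. Put
$$m_{W,Y}=F(1\otimes\varepsilon\otimes1)\gamma_{W,Y}^{-1}.$$
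It is natural in $W$ and $Y$. Also $\gamma_{M,Y}=G_Y$ and $m_{M,Y}=\lambda'_Y$.

### The key identity

**Lemma 3.** *Let $W=MX$, and let $g:W\to WM$ be a morphism in $\mathrm{DY}(C)$. Put*
$$T^g_Y=\varphi F(g\otimes1):F(WY)\to FW\otimes F(MY).$$
*Then $T^g_Y\,m_{W,Y}=(1\otimes\lambda'_Y)(T^g_M\otimes1)$.*

*Proof.* Naturality and coassociativity of $\varphi$ give
$$(T^g_M\otimes1)\gamma_{W,Y}=(1\otimes\gamma_{M,Y})\,\varphi_{W,MMY}\,F(g\otimes1\otimes1).$$
So both sides of the claim, composed with $\gamma_{W,Y}$, equal $\varphi_{W,MY}F(g\otimes\varepsilon\otimes1)$. ∎

**Proposition 4.** *$H=(C,\mu',\eta,\Delta',\varepsilon)$ is a dequantizable Hopf monoid, with antipode $S+O(1)$. The assignment $\Gamma X=(X,\lambda'_X,\rho)$, with $\rho$ as in (C), defines a braided strong monoidal functor $(\Gamma,J):\mathrm{DY}(C)_\Phi\to\mathrm{YD}(H)$. It sends $M$ to $M$, and*
$$\rho=1\otimes\eta+r+O(2).\tag{10}$$

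*Proof.* **Associativity.** For $W=MM$ and $g=1\otimes\Delta$ we have $T^g_Y=\gamma_{M,Y}$. Lemma 3 and naturality of $m$ give
$$\lambda'_Y(1\otimes\lambda'_Y)(\gamma_{M,M}\otimes1)=F(1\otimes\varepsilon\otimes1)\,m_{MM,Y}=\lambda'_Y(\mu'\otimes1)(\gamma_{M,M}\otimes1).$$
Cancel $\gamma_{M,M}\otimes1$. The case $Y=M$ is associativity of $\mu'$.

**Unit.** The comonoid axioms for $M$ give
$$\gamma_{M,Y}F(\Delta\otimes1)=\eta\otimes1,\qquad\gamma_{M,M}F(1\otimes\Delta)=1\otimes\eta.\tag{11}$$
Hence $\lambda'_Y(\eta\otimes1)=1$ and $\mu'(1\otimes\eta)=1$. So $H$ is a monoid and each $Y$ is an $H$-module. By naturality, every morphism of $\mathrm{DY}(C)$ is $H$-linear.

**Bialgebra axiom.** A comonoid $N$ makes $F(N\otimes-)$ comonoidal, and comonoid morphisms induce comonoidal transformations. The transformation
$$\varphi:F(NN'\otimes-)\to FN\otimes F(N'\otimes-)$$
is also comonoidal. Indeed, the two composites to be compared differ only in whether the second copy of $N$ crosses $N'X$ before or after $\varphi$ is applied, and $F$ is braided.

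The maps $1\otimes\varepsilon$ and $1\otimes\Delta$ out of $MM$ are comonoid morphisms, the latter by cocommutativity. So $\gamma_{M,-}$ is comonoidal, and then so is $\lambda':H\otimes U\to U$. Here $H=F(MM)$ carries the comonoid structure $(\Delta',\varepsilon)$.

This says that $J_{X,Y}$ is $H$-linear for the diagonal action on its target, and that $H$ acts on $I$ by $\varepsilon$. Hence $\Delta'=J_{M,M}\Delta$ and $\varepsilon$ are $H$-linear, that is, multiplicative. Finally, $\eta=F(\Delta)$ is a comonoid morphism.

**Antipode.** By (9), $H$ is cocommutative modulo $O(1)$, and $S$ is a convolution inverse of $\mathrm{id}_H$ modulo $O(1)$. The convolution algebra is complete, so an exact inverse $S+O(1)$ exists.

**Coaction.** Transport the inverse braiding along $J$:
$$c_{Y,X}=J_{X,Y}\,\sigma_{X,Y}^{-1}\,J_{Y,X}^{-1}:YX\to XY.$$
These maps are natural and $H$-linear, and they satisfy the hexagon identities when tensor products are identified by $J$. By definition, $\rho(x)=c_{M,X}(1\otimes x)$.

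Let $W=MX$. We have
$$J_{X,Y}=T^g_Y\ \text{ for }g=(1\otimes\sigma_{M,X})(\Delta\otimes1),\qquad
\tau J_{Y,X}\sigma_{X,Y}=T^{g'}_Y\ \text{ for }g'=\sigma_{W,M}^{-1}(\Delta\otimes1).$$
The first equality is the definition of $J$. In the second, the left side is $\tau\varphi F\big((1\otimes\sigma_{W,Y})(\Delta\otimes1\otimes1)\big)$. Now use $\tau\varphi=\varphi F(\sigma^{-1}_{W,MY})$ and $\sigma_{W,MY}=(1\otimes\sigma_{W,Y})(\sigma_{W,M}\otimes1)$.

Put $R_Y=c_{Y,X}\tau=T^g_Y(T^{g'}_Y)^{-1}$. Lemma 3 for $g$ and $g'$ gives $R_Y(1\otimes\lambda'_Y)=(1\otimes\lambda'_Y)(R_M\otimes1)$. Evaluating on $x\otimes1\otimes y$, we get
$$c_{Y,X}(y\otimes x)=x_0\otimes x_1y,\tag{12}$$
where the action is $\lambda'$. The required properties now follow by substituting (12):

- $H$-linearity of $c_{M,X}$, evaluated at $1\otimes x$, is (YD).
- The hexagon for $c_{MM,X}$, evaluated at $1\otimes1\otimes x$, is coassociativity of $\rho$. The identity $c_{I,X}=1$ is the counit axiom.
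- The hexagon for $c_{M,XY}$ says that $J_{X,Y}$ carries the coaction of $\Gamma(XY)$ to $x\otimes y\mapsto x_0\otimes y_0\otimes y_1x_1$. The identity $c_{M,I}=1$ says that $\Gamma I$ has the trivial coaction.
- Equation (12) itself says that $(\Gamma,J)$ is braided.

Cocommutativity of $M$ gives $c_{M,M}\Delta'=\Delta'$, so $\rho(1)=1\otimes1$ in $\Gamma M$. By (YD), this determines the coaction of $\Gamma M$ as the one specified in §2.

Finally, by (9),
$$R_Y=(1+\tfrac12r_{12})(1-\tfrac12t)(1-\tfrac12r_{21})+O(2)=1+r_{12}+O(2),$$
which gives (10). ∎

Put $Q(C)=H$. Our formulas use only composition, tensor product, convergent series and inverses. They therefore commute with filtered linear symmetric monoidal functors.

## 5. Quantization is invertible

We adapt the argument of [EE]. In this section, functors are linear and symmetric monoidal.

Let $\mathsf P$ be the linear symmetric monoidal category freely generated by a coPoisson Hopf monoid and a Drinfeld–Yetter module over it. Its morphisms are linear combinations of string diagrams modulo the axioms. Give $\delta$ and $r$ degree $1$, and the other generators degree $0$. The axioms are homogeneous, so $\mathsf P$ is graded. Let $\widehat{\mathsf P}$ be its completion.

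Let $\mathsf H$ be freely generated by a Hopf monoid and a Yetter–Drinfeld module over it. Filter it by the powers of the tensor ideal generated by
$$d=\Delta-\tau\Delta,\qquad e=\rho-1\otimes\eta,$$
and let $\widehat{\mathsf H}$ be its separated completion. Proposition 4, applied in $\widehat{\mathsf P}$, gives a filtered functor $\kappa:\widehat{\mathsf H}\to\widehat{\mathsf P}$ that is bijective on objects.

**Proposition 5.** *$\kappa$ is an isomorphism of filtered categories. The same holds if the module is omitted on both sides.*

*Proof.* In $\mathsf H$, the cocommutator $d$ satisfies (P1), (P3) and (P4). The last two are the duals of the Leibniz and Jacobi identities for a commutator. Write $e(x)=x^0\otimes x^1$. Multiplicativity of $\Delta$, coassociativity of $\rho$, and (YD) read
$$\begin{aligned}
d(hk)&=d(h)\Delta(k)+(\tau\Delta)(h)\,d(k),\\
(1\otimes\Delta)e(x)&=x^0\otimes(x^1\otimes1+1\otimes x^1)+(e\otimes1)e(x),\\
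e(h_2x)(1\otimes h_1)&=\Delta(h)e(x)+d(h)(x\otimes1).
\end{aligned}$$
In $\operatorname{gr}\mathsf H$ the coproduct is cocommutative, and these identities become (P2), (D1) and (D2). Applying $1-\tau_{23}$ to the second identity in $\mathsf H$ gives (D3) exactly.

So there is a graded functor $s:\mathsf P\to\operatorname{gr}\mathsf H$ with $s(\delta)=[d]$ and $s(r)=[e]$, sending each other generator to its namesake. It is surjective on morphisms, because $\operatorname{gr}^n\mathsf H$ is spanned by diagrams in $\mu,\eta,\Delta,\varepsilon,S,\lambda,d,e$ with exactly $n$ vertices labelled $d$ or $e$.

By (9) and Proposition 4, $\operatorname{gr}\kappa\circ s$ fixes every generator, so it is the identity. Hence $s$ is bijective, and so is $\operatorname{gr}\kappa$. A map of complete separated filtered spaces that is bijective on associated graded spaces is a filtered isomorphism.

The proof without the module is the same. ∎

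**Proof of (A) and of the first assertion of (C).** Fix an object of $\mathcal C$, and use the versions of $\mathsf P$ and $\mathsf H$ without the module. A quantizable coPoisson Hopf structure on this object is the same as a filtered functor $\widehat{\mathsf P}\to\mathcal C$ sending the generating object to it. Likewise, a dequantizable Hopf structure is a filtered functor $\widehat{\mathsf H}\to\mathcal C$.

Quantization is precomposition with $\kappa$. So it is a bijection, and its inverse $D$ is precomposition with $\kappa^{-1}$. The operations of each structure are convergent series of diagrams in the operations of the other. Hence a morphism of $\mathcal C$ preserves one structure if and only if it preserves the other. Together with (9), this proves (A).

With the module included, the same argument shows that $(C,X)\mapsto(Q(C),\Gamma X)$ is bijective on structures and on morphisms. Fixing $C$, we conclude that $\Gamma$ is an isomorphism of categories. It is braided monoidal by Proposition 4. ∎

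## 6. The formulas for the inverse

Let $H$ be dequantizable. By (A), $H=Q(C)$ with $C=D(H)$. We keep the notation of §4.

In $\mathrm{DY}(C)_\Phi$ we have $\sigma^2=e^t$. By (1), the recipe (2) applied to this category returns the original Cartier structure of $\mathrm{DY}(C)$. A filtered braided monoidal isomorphism preserves the recipe (2). Therefore $\mathrm{YD}(H)_0$ is a Cartier category, and
$$(\Gamma,J):\mathrm{DY}(C)\to\mathrm{YD}(H)_0$$
is an isomorphism of Cartier categories. It carries the comonoid $(M,\Delta)$ to $(M,\Delta')$.

It remains to compare coinvariants. Let $p'_X$ be the map $p$ for the $H$-module $\Gamma X$.

**Lemma 6.** *We have $(p_X\otimes p_Y)J_{MX,MY}=p_X\otimes p_Y$ and $p'_XJ_{M,X}=p_X$.*

*Proof.* Under the identification $F(MZ)=Z$, we have $q_Z=F(\varepsilon\otimes1)$. This is a comonoidal transformation $U\to F$, since $\varepsilon$ is a comonoid morphism. Hence
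$$(q_Z\otimes q_{Z'})J_{Z,Z'}=\varphi\,q_{ZZ'}=q_Z\otimes q_{Z'},$$
which gives the first identity.

The map $q_Z$ is also $H$-invariant, because
$$q_Z\lambda'_Z\gamma_{M,Z}=F(\varepsilon\otimes\varepsilon\otimes1)=(\varepsilon\otimes q_Z)\gamma_{M,Z}.$$
So $p_XJ_{M,X}^{-1}:H\otimes\Gamma X\to X$ is $H$-invariant.

Put $j=F(\Delta\otimes1):F(MX)\to F(MMX)$. Then $p_Xj=1$ by the counit axiom. Also $J_{M,X}j=\gamma_{M,X}j=\eta\otimes1$, by cocommutativity and (11). Thus $p_XJ_{M,X}^{-1}(\eta\otimes1)=1$. The only $H$-invariant map with this property is $p'_X$. ∎

**Proof of (B) and the rest of (C).** Let $f:M(XY)\to(MX)(MY)$ be one of the three morphisms defining $J,K,G$, formed in the undeformed category $\mathrm{DY}(C)$. Let $f^0$ be the same expression formed in $\mathrm{YD}(H)_0$. Since $(\Gamma,J)$ preserves every ingredient of this expression,
$$f^0\,(1\otimes J_{X,Y})J_{M,XY}=(J_{M,X}\otimes J_{M,Y})J_{MX,MY}\,f.$$
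Apply $p'_X\otimes p'_Y$. By universality, $(p'\otimes p')f^0=\overline{f^0}\,p'$ and $(p\otimes p)f=\bar f\,p$. Lemma 6 and the $H$-linearity of $J_{X,Y}$ then give
$$\overline{f^0}\,J_{X,Y}\,p_{XY}=\bar f\,p_{XY}.$$
Cancel the split epimorphism $p_{XY}$ and use (8). Writing $J^0,K^0,G^0$ for the maps computed in $\mathrm{YD}(H)_0$, we obtain
$$J^0_{X,Y}J_{X,Y}=1,\qquad K^0_{X,Y}J_{X,Y}=r_{X,Y},\qquad G^0_YJ_{M,Y}=G^{\rm cl}_Y.$$
We have $\Delta'=J_{M,M}\Delta$ by definition, $r_{M,M}\Delta=\delta$ by Lemma 2, and $(\varepsilon\otimes1)J_{M,Y}=\varepsilon\otimes1$ by naturality. Therefore
$$J^0_{M,M}\Delta'=\Delta,\qquad K^0_{M,M}\Delta'=\delta,\qquad(\varepsilon\otimes1)(G^0_Y)^{-1}=\lambda_Y,\qquad K^0_{X,M}(J^0_{X,M})^{-1}=r_{X,M}.$$
These are the asserted formulas for $D$ and $\Gamma^{-1}$. The Main Theorem is proved. ∎

### Comparison with the functors of [RS]

The quantization in [RS] is the Hopf monoid $F(MM)$ formed in $\mathrm{DY}(C)_\Phi$, which is our $Q$.

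Their dequantization is $F(MM)$ formed in $\mathrm{YD}(H)$, twisted by an element $(0,f)$ of the GT semigroup and equipped with $t=\log\sigma^2$. That element satisfies $\Phi\cdot f(e^A,\Phi^{-1}e^B\Phi)=1$. By uniqueness in (1), $f(e^A,e^B)=\Psi$, so their twisted category is $\mathrm{YD}(H)_0$. Their cobracket is $\frac12(1-\tau)K^0_{M,M}\Delta'=\delta$. Thus their dequantization is our $D$.

Their functors on modules are also $X\mapsto F(MX)$, with the same actions and tensor structures as ours. The coactions agree because they are determined by the braiding, or by $t$, with $M$.
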